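\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{\mathrm{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\ud}{\underline{d}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\title[Lowest weight representations in $A$-packets]{A short proof of the classification of $A$-packets containing a unitary lowest weight representation of $\U(p,q)$}
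\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Horinaga used Trapa's tableau algorithm to determine the Arthur packets of $\U(p,q)$ that contain a given unitary lowest weight representation. We give a short proof of his theorem without tableaux, annihilators or asymptotic supports. It rests on two observations. Every nonzero element of $\fu\cap\fp$ acts injectively on $A_\fq(\mu)$, and for holomorphic $\fq$ the Blattner formula reduces to a finite sum whose lowest term is the lowest $K$-type. We also obtain a single formula, valid in all cases, for the lowest $K$-type of the lowest weight member of a packet.
\end{abstract}
\maketitle

\section{Introduction}

Holomorphic cusp forms on unitary groups generate unitary lowest weight representations at the real places. To count such forms with Arthur's multiplicity formula, one has to know which local $A$-packets contain a given lowest weight representation. M\oe glin and Renard treated the scalar case for $\mathrm{Sp}_{2n}(\mathbb R)$ in \cite{MRSp}, and they described the packets of $\U(p,q)$ by cohomological induction in \cite{MR}. Horinaga \cite{Hor} then solved the problem completely for $\U(p,q)$. His proof, the only one we know of, attaches to each representation the two tableaux of Barbasch and Vogan \cite{BV}, computes them by Trapa's algorithm \cite{Tra}, and compares their entries case by case. Here we find the lowest $K$-type directly, after which the theorem is an elementary statement about segments.

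We first fix notation, mostly that of \cite{Hor}. Let $G=\U(p,q)$ with $p,q\ge1$, and put $N=p+q$ and $K=\U(p)\times\U(q)$. Call $\lambda\in\Z^N$ \emph{dominant} if $\lambda_1\ge\dots\ge\lambda_p$ and $\lambda_{p+1}\ge\dots\ge\lambda_N$. Let $\pi_\lambda$ be the irreducible lowest weight representation with lowest $K$-type $\lambda$. Its infinitesimal character $\chi_{\pi_\lambda}$ is the multiset $P\sqcup Q$, where
\begin{align*}
P=P(\lambda)&=\{\lambda_i+(p-q+1)/2-i\mid 1\le i\le p\},\\
Q=Q(\lambda)&=\{\lambda_{p+i}+(N+1)/2-i\mid 1\le i\le q\}.
\end{align*}
The map $\lambda\mapsto(P,Q)$ is a bijection from dominant weights to pairs of subsets of $\Z+(N-1)/2$ of sizes $p$ and $q$. Put
\[
x=\min P=\lambda_p-(N-1)/2,\qquad y=\max Q=\lambda_{p+1}+(N-1)/2,
\]
and let $p'=\#\{i\le p\mid\lambda_i=\lambda_p\}$ and $q'=\#\{i>p\mid \lambda_i=\lambda_{p+1}\}$. We write $[a,b]=\{a,a+1,\dots,b\}$, which is empty if $a>b$, and set
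\[
P'=[x,x+p'-1],\qquad Q'=[y-q'+1,y],\qquad I=P'\cap Q',\qquad D=[x,y].
\]

A \emph{good} $A$-parameter is a formal sum $\psi=\bigoplus_{i=1}^r\chi_{t_i}\otimes S_{a_i}$ with $\sum a_i=N$ and $t_i+a_i+N\in2\Z$. Here $\chi_t(z)=(z/\bar z)^{t/2}$, and $S_a$ is the $a$-dimensional irreducible representation of $\mathrm{SL}_2(\C)$. We order the summands so that $t_i\ge t_{i+1}$, with $a_i\ge a_{i+1}$ when $t_i=t_{i+1}$. Put
\[
\nu_i=[(t_i-a_i+1)/2,\ (t_i+a_i-1)/2].
\]
The infinitesimal character $\chi_\psi$ is the multiset $\nu=\bigsqcup_i\nu_i$. We use abbreviations such as $a_{<i}=\sum_{k<i}a_k$ and $\nu_{<i}=\bigsqcup_{k<i}\nu_k$. Let $\mathcal D(\psi)$ be the set of sequences $\ud=(p_i,q_i)_{1\le i\le r}$ of pairs of nonnegative integers with $p_i+q_i=a_i$ and $\sum p_i=p$. The packet $\Pi(\psi)$ consists of the nonzero modules among certain cohomological inductions $\sA_{\ud}(\psi)$, $\ud\in\mathcal D(\psi)$, recalled in \S\ref{ss:par}. Define $j$ by $a_{<j}<p\le a_{\le j}$, and put
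\[
\ud_0=\bigl((a_1,0),\dots,(a_{j-1},0),(p_j,q_j),(0,a_{j+1}),\dots,(0,a_r)\bigr),
\]
where $p_j=p-a_{<j}\ge1$ and $q_j=q-a_{>j}\ge0$. The next two statements are due to Horinaga \cite[\S4.3]{Hor}.

\begin{lem}\label{lem:d0}
Let $\psi$ be any $A$-parameter with $\pi_\lambda\in\Pi(\psi)$. Then $\psi$ is good, $\chi_\psi=\chi_{\pi_\lambda}$, and $\ud_0$ is the only $\ud$ with $\sA_{\ud}(\psi)\cong\pi_\lambda$.
\end{lem}

\begin{thm}[Main theorem]\label{thm:main}
Let $\pi_\lambda$ be unitary, and let $\psi$ be a good $A$-parameter with $\chi_\psi=\chi_{\pi_\lambda}$. Assume that $\sA_{\ud_0}(\psi)\ne0$, or merely that $\nu_{<j}$ is multiplicity free.
\begin{enumerate}
\item For $N-p'\le\lambda_p-\lambda_{p+1}<N-q'$, we have $\pi_\lambda\in\Pi(\psi)$ if and only if $D\subset\nu_j\subset P'$.
\item For $N-q'\le\lambda_p-\lambda_{p+1}<N-p'$, we have $\pi_\lambda\in\Pi(\psi)$ if and only if $\nu_{\le j}=P$ or $D\subset\nu_j\subset Q'$.
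\item For $N-p',\,N-q'\le\lambda_p-\lambda_{p+1}$, we have $\pi_\lambda\in\Pi(\psi)$ if and only if $P\subset\nu_{\le j}\subset P\sqcup I$ or $I\subset\nu_j\subset Q'$.
\item For $\lambda_p-\lambda_{p+1}<N-p',\,N-q'$, we have $\pi_\lambda\in\Pi(\psi)$ if and only if $\nu_j=D$.
\end{enumerate}
\end{thm}

In the other direction one starts from $\psi$ and asks for $\lambda$. Call a subset $\sigma\subset\nu_j$ with $\#\sigma=p_j$ \emph{admissible} if $\nu_{<j}\sqcup\sigma$ and $(\nu_j\setminus\sigma)\sqcup\nu_{>j}$ are both multiplicity free. In that case define the dominant weight $\lambda_\sigma$ by
\begin{equation}\label{eq:lsigma}
P(\lambda_\sigma)=\nu_{<j}\sqcup\sigma,\qquad Q(\lambda_\sigma)=(\nu_j\setminus\sigma)\sqcup\nu_{>j}.
\end{equation}
Admissibility means that $\nu_{<j}$ and $\nu_{>j}$ are multiplicity free and that
\begin{equation}\label{eq:adm}
\nu_j\cap\nu_{>j}\subset\sigma\subset\nu_j\setminus\nu_{<j}.
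\end{equation}
So if admissible subsets exist, exactly one of them, say $\sigma_0$, has the least sum of elements. It consists of $\nu_j\cap\nu_{>j}$ and the $p_j-\#(\nu_j\cap\nu_{>j})$ smallest elements of $\nu_j\setminus(\nu_{<j}\cup\nu_{>j})$.

\begin{thm}\label{thm:Ktype}
Let $\psi$ be good. The packet $\Pi(\psi)$ contains a lowest weight representation if and only if an admissible subset exists. That representation is then unique, and it is $\sA_{\ud_0}(\psi)\cong\pi_{\lambda_{\sigma_0}}$.
\end{thm}

This replaces the four formulas for the lowest $K$-type in \cite[\S4.3]{Hor}; see also Remark \ref{rem:triple}. We prove Theorem \ref{thm:Ktype} first and deduce the main theorem from it.

We end with the sources of the argument. No result of \cite{Hor} is used. We quote the description of the packets, the list of unitary $\pi_\lambda$, and three general properties of $A_\fq(\mu)$ stated in \S\ref{ss:facts}. Of these, only the realization of $A_\fq(\mu)$ on a partial flag variety is not already among the inputs of \cite{Hor}. Lemma \ref{lem:inj} is an elementwise form of the familiar relation between $\fu\cap\fp$ and the associated variety of $A_\fq(\mu)$ (cf.\ \cite[Proposition 5.4]{Tra}). Its proof uses the filtration by normal degree, which Oshima \cite{Osh} applied to branching laws. That holomorphic $\fq$ produce lowest weight modules is due to Adams \cite{Ada}. The identity in Proposition \ref{prop:char} is a special case of the Dirac index formula of Dong and Wong \cite[Theorem 4.3]{DW}, and we include a direct proof. What we add is the observation that, for holomorphic $\fq$, its term of lowest degree identifies the module.

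\section{Unitary groups and representations}

\subsection{Segments}
A segment is a nonempty set $[a,b]\subset\Z+(N-1)/2$. The symbol $\sqcup$ adds multiplicities, and inclusions of multisets respect them. The midpoints $t_i/2$ of the segments $\nu_i$ decrease weakly. In other words, $\min\nu_i+\max\nu_i\ge\min\nu_k+\max\nu_k$ for $i<k$. Writing $\nu_j=[\alpha,\beta]$, we get the following.
\begin{itemize}
\item[(S1)] If $i<j$ and $\nu_i$ has an element $\le\alpha$, then $\nu_j\subset\nu_i$. The same holds if $i>j$ and $\nu_i$ has an element $\ge\beta$.
\item[(S2)] If $i<k$ and $\nu_i\cap\nu_k=\emptyset$, then every element of $\nu_i$ exceeds every element of $\nu_k$.
\end{itemize}

\subsection{Unitary groups}
All Lie algebras are complexified. We have $\fg=\mathfrak{gl}_N(\C)=\fk\oplus\fp$ and $\fp=\fp_+\oplus\fp_-$, where $\fp_+$ is spanned by the matrix units $E_{kl}$ with $k\le p<l$, and $\fp_-$ by their transposes. We use the diagonal torus and the positive roots $e_k-e_l$, $k<l$. For a subspace $\mathfrak v$ stable under the torus, $\Delta(\mathfrak v)$ is its set of roots and $\rho(\mathfrak v)$ is half their sum. Let $\rho_c$ be half the sum of the positive roots of $\fk$, and put $\rho_n=\rho(\fp_+)$ and $\rho=\rho_c+\rho_n$. The Weyl group $W_K=\mathfrak S_p\times\mathfrak S_q$ fixes $\rho_n$. Let $F(\lambda)$ be the irreducible representation of $K$ with highest weight $\lambda$.

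The \emph{degree} of a weight $\xi$ is $\xi_1+\dots+\xi_p$. It is invariant under $W_K$ and constant on the weights of each $F(\lambda)$. The roots of $\fp_\pm$ have degree $\pm1$.

\subsection{Unitary lowest weight representations}
The module $\pi_\lambda$ is the unique irreducible $(\fg,K)$-module that contains a copy of $F(\lambda)$ annihilated by $\fp_-$, and it determines $\lambda$. The first $p$ entries of $\lambda+\rho_c-\rho_n$ list $P$ in decreasing order, and the last $q$ entries list $Q$.

Note that $P'$ is the largest segment in $P$ containing $x$, that $Q'$ is the largest segment in $Q$ containing $y$, and that $P\cap Q\subset D$. Since $y-x+1=N-(\lambda_p-\lambda_{p+1})$, we have
\begin{equation}\label{eq:dict}
N-p'\le\lambda_p-\lambda_{p+1}\iff D\subset P',\qquad
N-q'\le\lambda_p-\lambda_{p+1}\iff D\subset Q'.
\end{equation}
By \cite{EHW}, $\pi_\lambda$ is unitary if and only if $N-p'-q'\le\lambda_p-\lambda_{p+1}$, that is,
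\begin{equation}\label{eq:unitary}
D\subset P'\cup Q'.
\end{equation}

\section{Cohomologically induced representations}

Throughout this section $\psi$ is a good $A$-parameter.

\subsection{$\theta$-stable parabolic subalgebras}\label{ss:par}
An element $\ud\in\mathcal D(\psi)$ divides $\{1,\dots,N\}$ into the blocks
\[
B_i=\{p_{<i}+1,\dots,p_{\le i}\}\cup\{p+q_{<i}+1,\dots,p+q_{\le i}\}.
\]
Let $\fl$ be spanned by the $E_{kl}$ with $k,l$ in the same block, and $\fu$ by those with $k\in B_i$, $l\in B_m$ and $i<m$. Put $\fq=\fl\oplus\fu$, and let $\bar\fq$ be the opposite parabolic subalgebra. Let $\mu\in\Z^N$ have the entry $(t_i+a_i-N)/2+a_{<i}$ at each index in $B_i$. Then
\[
\sA_{\ud}(\psi)=A_\fq(\mu),
\]
normalized as in \cite[(5.6)]{KV}. The weight $\mu+\rho(\fu)$ has the entry $t_i/2$ on $B_i$, so $\mu$ is in the weakly fair range.

\subsection{Properties of $A_\fq(\mu)$}\label{ss:facts}
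We use three standard facts.

\smallskip
(F1) \emph{Irreducibility} \cite[Theorem 3.1 and Lemma 3.5]{Tra}. For $\U(p,q)$, a weakly fair $A_\fq(\mu)$ is either zero or irreducible and unitary.

\smallskip
(F2) \emph{The Blattner formula} \cite[\S V.5 and Theorem 0.53]{KV}. For weakly fair $\mu$ and dominant $\kappa$,
\[
\dim\Hom_K(F(\kappa),A_\fq(\mu))=\sum_{w\in W_K}\sgn(w)\,\mathcal P\bigl(w(\kappa+\rho_c)-\mu-2\rho(\fu\cap\fp)-\rho_c\bigr),
\]
where $\mathcal P(\xi)$ is the multiplicity of the weight $\xi$ in $\Sym(\fu\cap\fp)$.

\smallskip
(F3) \emph{Localization} (\cite[Theorem 4.1]{Osh}, a version of the duality theorem of \cite{HMSW}). Let $H\subset\mathrm{GL}_N(\C)$ be the parabolic subgroup with Lie algebra $\bar\fq$, and put $X=\mathrm{GL}_N(\C)/H$. Let $\iota\colon Y\hookrightarrow X$ be the $K_\C$-orbit of the base point, a smooth irreducible closed subvariety. Let $\mathcal L$ be the homogeneous line bundle on $X$ with fiber $\C_\mu$, and let $\iota_+$ be the direct image of $\mathcal D$-modules. Then, as $(\fg,K)$-modules,
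\[
A_\fq(\mu)\cong\Gamma(X,\iota_+\mathcal O_Y\otimes_{\mathcal O_X}\mathcal L).
\]

\subsection{The action of $\fu\cap\fp$}

\begin{lem}\label{lem:inj}
Every nonzero $Z\in\fu\cap\fp$ acts injectively on $A_\fq(\mu)$.
\end{lem}

\begin{proof}
Put $\mathcal M=\iota_+\mathcal O_Y\otimes\mathcal L$, and let $\mathcal N$ be the normal bundle of $Y$. In local coordinates in which $Y=\{z_1=\dots=z_c=0\}$, we have $\iota_+\mathcal O_Y=\mathcal O_Y\otimes\C[\partial_{z_1},\dots,\partial_{z_c}]$. The order in the $\partial_{z_k}$ defines an exhaustive filtration $F_n\mathcal M$ with
\[
F_n\mathcal M/F_{n-1}\mathcal M\cong\Sym^n\mathcal N\otimes\mathcal L',\qquad\mathcal L'=\det\mathcal N\otimes\mathcal L|_Y;
\]
see \cite[\S3]{Osh}. Locally $Z$ acts on $\mathcal M$ as a vector field plus a function. Functions and vector fields tangent to $Y$ preserve the filtration. Hence $Z$ maps $F_n\mathcal M$ into $F_{n+1}\mathcal M$, and on the graded pieces it multiplies by the normal component $\bar Z\in\Gamma(Y,\mathcal N)$ of its vector field. The fiber of $\mathcal N$ at the base point is $\fg/(\fk+\bar\fq)\cong\fu\cap\fp$, so $\bar Z\ne0$.

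Let $v\ne0$ be a global section of $\mathcal M$, and let $n$ be minimal with $v\in\Gamma(X,F_n\mathcal M)$. Its image $\bar v\in\Gamma(Y,\Sym^n\mathcal N\otimes\mathcal L')$ is nonzero. Since $Y$ is irreducible, there is a point at which neither $\bar Z$ nor $\bar v$ vanishes. A symmetric algebra has no zero divisors, so $\bar Z\bar v\neq0$. This product is the image of $Zv$ in degree $n+1$, and therefore $Zv\ne0$.
\end{proof}

\begin{cor}\label{cor:hol}
If $\sA_{\ud}(\psi)$ has a nonzero vector annihilated by $\fp_-$, then $\ud=\ud_0$.
\end{cor}

\begin{proof}
Lemma \ref{lem:inj} gives $\fu\cap\fp_-=0$. Let $m$ be the largest index with $p_m>0$. If $q_i>0$ for some $i<m$, choose $k\in B_i$ and $l\in B_m$ with $l\le p<k$. Then $E_{kl}\in\fu\cap\fp_-$, which is impossible. So $q_i=0$ for $i<m$, and $p_i=0$ for $i>m$. This forces $m=j$ and $\ud=\ud_0$.
\end{proof}

\subsection{The holomorphic case}
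Now take $\ud=\ud_0$ and write $\sA=\sA_{\ud_0}(\psi)$. The blocks $B_1,\dots,B_r$ are consecutive intervals. Hence $\fu\cap\fp\subset\fp_+$, and $\mu+\rho$ lists $\nu_1,\dots,\nu_r$ in turn, each in decreasing order.

We compute in the ring of formal series in the $e^\xi$ whose degrees are bounded below and which have finitely many terms of each degree. This ring is an integral domain, and by (F2) it contains the $K$-character $\ch\sA$.

\begin{prop}\label{prop:char}
With suitable signs,
\[
\ch\sA\cdot\prod_{\gamma\in\Delta(\fp_+)}(1-e^\gamma)=\sum_{\sigma\text{ admissible}}\pm\ch F(\lambda_\sigma).
\]
\end{prop}

\begin{proof}
Put $\Alt(f)=\sum_{w\in W_K}\sgn(w)\,wf$ and $\delta=\Alt(e^{\rho_c})$. Weyl's character formula reads $\delta\ch F(\kappa)=\Alt(e^{\kappa+\rho_c})$, so (F2) says that
\[
\delta\ch\sA=\Alt\Bigl(e^{\mu+2\rho(\fu\cap\fp)+\rho_c}\prod_{\gamma\in\Delta(\fu\cap\fp)}(1-e^\gamma)^{-1}\Bigr).
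\]
Multiply by the $W_K$-invariant product over $\Delta(\fp_+)=\Delta(\fu\cap\fp)\sqcup\Delta(\fl\cap\fp_+)$. Using $1-e^\gamma=-e^\gamma(1-e^{-\gamma})$, we obtain
\begin{equation}\label{eq:step}
\delta\ch\sA\prod_{\gamma\in\Delta(\fp_+)}(1-e^\gamma)=\pm e^{\rho_n}\Alt(f),\qquad
f=e^{\mu+\rho}\prod_{\gamma\in\Delta(\fl\cap\fp_+)}(1-e^{-\gamma}).
\end{equation}

Let $W_L$ and $W_{L\cap K}$ be the Weyl groups of $\fl$ and $\fl\cap\fk$. The weight $\mu+\rho(\fu)$ is fixed by $W_L$, and $\Delta(\fl\cap\fp_+)$ is stable under $W_{L\cap K}$. The Weyl denominator formula, applied first to $\fl\cap\fk$ and then to $\fl$, therefore gives
\[
\sum_{w\in W_{L\cap K}}\sgn(w)\,wf
=e^{\mu+\rho}\prod_{\gamma\in\Delta(\fl),\ \gamma>0}(1-e^{-\gamma})
=\sum_{w\in W_L}\sgn(w)\,e^{w(\mu+\rho)}.
\]
Apply $\Alt$ and divide by $\#W_{L\cap K}$ to get
\[
\Alt(f)=\sum_{w\in W_{L\cap K}\backslash W_L}\sgn(w)\Alt(e^{w(\mu+\rho)}).
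\]
The group $W_L$ permutes the entries of $\mu+\rho$ within each block. The cosets thus correspond to the subsets $\sigma\subset\nu_j$ of size $p_j$, where $\sigma$ consists of the entries of the $j$th block of $w(\mu+\rho)$ that occupy positions $\le p$. The first $p$ entries of $w(\mu+\rho)$ then form $\nu_{<j}\sqcup\sigma$, and the last $q$ form $(\nu_j\setminus\sigma)\sqcup\nu_{>j}$.

If $\sigma$ is not admissible, a transposition in $W_K$ fixes $w(\mu+\rho)$, and the term vanishes. If $\sigma$ is admissible, $w(\mu+\rho)$ is $W_K$-conjugate to $\lambda_\sigma+\rho_c-\rho_n$, so
\[
e^{\rho_n}\Alt(e^{w(\mu+\rho)})=\pm\delta\ch F(\lambda_\sigma).
\]
Substitute this in \eqref{eq:step} and cancel $\delta$.
\end{proof}

\begin{cor}\label{cor:lowest}
If there is no admissible subset, then $\sA=0$. Otherwise $\sA\cong\pi_{\lambda_{\sigma_0}}$.
\end{cor}

\begin{proof}
The product in Proposition \ref{prop:char} is $1$ plus terms of positive degree. So $\ch\sA$ vanishes if the sum is empty, and otherwise it has the same part of lowest degree as the sum. The degree of $\lambda_\sigma$ is the sum of the elements of $\sigma$ plus a constant, so it is least for $\sigma_0$ alone. Hence the subspace of lowest degree in $\sA$ is $F(\lambda_{\sigma_0})$. Since $\fp_-$ lowers the degree, it annihilates this subspace. By (F1), $\sA\cong\pi_{\lambda_{\sigma_0}}$.
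\end{proof}

\section{$A$-parameters and lowest weight representations}

\subsection{The lowest weight member of a packet}
A general $A$-parameter is a sum $\psi=\bigoplus_i\chi_{t_i}|\cdot|_\C^{s_i/2}\otimes S_{a_i}$ with $t_i\in\Z$ and $s_i$ purely imaginary. All members of $\Pi(\psi)$ have the infinitesimal character $\chi_\psi=\bigsqcup_i(\nu_i+s_i/2)$, with $\nu_i$ given by the same formula as before. For good $\psi$, the members of $\Pi(\psi)$ are exactly the nonzero $\sA_{\ud}(\psi)$ with $\ud\in\mathcal D(\psi)$. This is the description of M\oe glin and Renard \cite[Th\'eor\`eme 1.1]{MR}, in the normalization of \cite[\S4.2]{Hor}.

\begin{proof}[Proof of Lemma \ref{lem:d0} and Theorem \ref{thm:Ktype}]
If $\pi_\lambda\in\Pi(\psi)$, then $\chi_\psi=P\sqcup Q$ has all its entries in $\Z+(N-1)/2$. Hence $s_i=0$ and $t_i+a_i+N$ is even for all $i$, that is, $\psi$ is good. For good $\psi$, Corollary \ref{cor:hol} shows that only $\ud_0$ can give a lowest weight representation, and Corollary \ref{cor:lowest} identifies $\sA_{\ud_0}(\psi)$.
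\end{proof}

\begin{rem}\label{rem:triple}
By \eqref{eq:adm}, an admissible subset exists if and only if $\nu_{<j}$ and $\nu_{>j}$ are multiplicity free and
\[
\#(\nu_j\cap\nu_{>j})\le p_j,\qquad\#(\nu_j\cap\nu_{<j})\le q_j,\qquad\nu_{<j}\cap\nu_j\cap\nu_{>j}=\emptyset.
\]
The last condition is missing from the criterion in the arXiv version of \cite{Hor}, and it is needed. For $\U(3,3)$ and $\psi=(\chi_2\otimes S_2)\oplus(\chi_1\otimes S_3)\oplus(\chi_1\otimes S_1)$ the other conditions hold, but $1/2$ occurs three times in $\nu$. This does not affect the main theorem, where $\nu=P\sqcup Q$.
\end{rem}

\subsection{A criterion for membership}

\begin{prop}\label{prop:crit}
Let $\psi$ be good with $\nu=P\sqcup Q$. Then $\pi_\lambda\in\Pi(\psi)$ if and only if
\begin{itemize}
\item[(C1)] $\nu_{<j}\subset P$ and $\nu_{>j}\subset Q$, and
\item[(C2)] there are no $u<v$ in $\nu_j$ with $u\notin P$ and $v\notin Q$.
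\end{itemize}
\end{prop}

\begin{proof}
By \eqref{eq:lsigma}, condition (C1) holds if and only if $\lambda=\lambda_\sigma$ for an admissible $\sigma$, namely $\sigma=P\setminus\nu_{<j}$. Assume this, and put $E=\nu_j\setminus(\nu_{<j}\cup\nu_{>j})$. From \eqref{eq:lsigma} and \eqref{eq:adm} we get $E\cap\sigma=\nu_j\setminus Q$ and $E\setminus\sigma=\nu_j\setminus P$. So (C2) says that $E\cap\sigma$ consists of the smallest elements of $E$, that is, $\sigma=\sigma_0$. Now apply Theorem \ref{thm:Ktype}.
\end{proof}

\section{Proof of main theorem}

It remains to compare (C1) and (C2) with the conditions of Theorem \ref{thm:main}. Throughout, $\nu=P\sqcup Q$ and $\nu_j=[\alpha,\beta]$.

\subsection{The only if part}
Suppose that $\pi_\lambda\in\Pi(\psi)$, so that $\lambda=\lambda_\sigma$ with $\sigma$ admissible and (C2) holds.

\begin{lem}\label{lem:nec}
At least one of the following holds:
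\begin{itemize}
\item[(a)] $D\subset\nu_j\subset P'$;
\item[(b)] $D\subset\nu_j\subset Q'$;
\item[(c)] $\nu_j=D$;
\item[(d)] $\nu_{\le j}=P$ and $D\subset Q'$.
\end{itemize}
\end{lem}

\begin{proof}
The set $\sigma$ is nonempty and disjoint from $\nu_{<j}$, so $\nu_j\not\subset\nu_{<j}$. Since $P=\nu_{<j}\sqcup\sigma$, (S1) gives $\alpha\le x$.

Suppose that $y>\beta$. Then $y\in\nu_i$ for some $i>j$, and $\nu_j\subset\nu_i$ by (S1). Hence $D\subset[\alpha,y]\subset\nu_i\subset Q'$. Also $\sigma=\nu_j$ by \eqref{eq:adm}, so $\nu_{\le j}=P$. This is (d).

Suppose that $y\le\beta$, so that $D\subset\nu_j$. If $y<\beta$, then $\beta\notin Q$, and (C2) gives $\nu_j\subset P$. Then $\alpha=x$, and (a) holds. If $\alpha<x$, then $\alpha\notin P$, and (C2) gives $\nu_j\subset Q$. Then $\beta=y$, and (b) holds. Otherwise (c) holds.
\end{proof}

We now read the four cases of the theorem through \eqref{eq:dict}.

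In case (1) we have $D\subset P'$ and $D\not\subset Q'$. So (b) and (d) are excluded, and (c) implies (a).

In case (2) we have $D\not\subset P'$ and $D\subset Q'$. So (a) is excluded, and (c) implies (b).

In case (3) we have $I=P\cap Q=D$. So (b) and (c) give $I\subset\nu_j\subset Q'$. Under (a) or (d) we have $\nu_j\subset P$. Then $\nu_{\le j}=P\sqcup(\nu_j\setminus\sigma)$ with $\nu_j\setminus\sigma\subset P\cap Q=I$, which is the other alternative.

In case (4), $D$ lies in neither $P'$ nor $Q'$, so only (c) is possible.

\subsection{The if part}

\begin{lem}\label{lem:suf}
If $\emptyset\ne D\subset\nu_j$, then \textup{(C1)} holds.
\end{lem}

\begin{proof}
Since $P\cap Q\subset D\subset\nu_j$, removing $\nu_j$ from $\nu$ leaves
\[
\nu_{<j}\sqcup\nu_{>j}=(P\setminus\nu_j)\sqcup(P\cap Q)\sqcup(Q\setminus\nu_j).
\]
As $\alpha\le x\le y\le\beta$, the three sets on the right lie above, inside and below $\nu_j$ respectively. So this multiset is multiplicity free, and by (S2) every element of $\nu_{<j}$ exceeds every element of $\nu_{>j}$.

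If $\nu_{<j}\not\subset P$, then $\nu_{<j}$ meets $Q\setminus\nu_j$. It therefore contains $P\setminus\nu_j$, and by (S1) it contains $\nu_j$. Thus it contains $P$, contrary to $a_{<j}<p$. In the same way, if $\nu_{>j}\not\subset Q$, then $\nu_{>j}$ meets $P\setminus\nu_j$ and contains both $Q\setminus\nu_j$ and $\nu_j$. Thus it properly contains $Q$, contrary to $a_{>j}\le q$.
\end{proof}

By Corollary \ref{cor:lowest}, $\sA_{\ud_0}(\psi)\neq0$ implies that $\nu_{<j}$ is multiplicity free, so we assume only the latter. We check (C1) and (C2) under each condition listed in the theorem.

Suppose first that $P\subset\nu_{\le j}\subset P\sqcup I$. This covers the first alternatives in (2) and (3). Taking complements in $\nu$ gives $\nu_{>j}\subset Q$. Every element of $\nu_{\le j}$ belongs to $P$, so the sets $\nu_{<j}$ and $\nu_j$ are contained in $P$. Hence (C1) and (C2) hold.

Every remaining condition has the form (a), (b) or (c) of Lemma \ref{lem:nec}. Under (a) or (b), condition (C2) is clear. Under (c), a pair $u<v$ violating (C2) would satisfy $\max P'<u<v$ and $v\notin Q'$, contrary to the unitarity condition \eqref{eq:unitary}.

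Finally, (C1) follows from Lemma \ref{lem:suf} once we know that $D\ne\emptyset$. An empty $D$ can occur only in case (3), where the remaining condition requires $\nu_j\subset Q'$. But if $D=\emptyset$, then $P$ lies above $Q$ and $\nu$ is multiplicity free. By (S2), $\nu_j$ then contains the $p$th largest element of $\nu$, which is $x\notin Q$. So $D\neq\emptyset$, and Proposition \ref{prop:crit} completes the proof of Theorem \ref{thm:main}.\qed

\begin{rem}
The assumption on $\nu_{<j}$ is needed only for the first alternative in (3). Unitarity of $\pi_\lambda$, which is the setting of \cite{Hor}, is needed only in (4), and there it cannot be dropped. For $\U(2,2)$, the weight $\lambda=(1,0,0,-1)$ and the parameter $\psi=\chi_0\otimes S_4$ satisfy $\nu=P\sqcup Q$ and $\nu_j=D$, but $\Pi(\psi)$ consists of the trivial representation.
\end{rem}

\begin{thebibliography}{HMSW}

\bibitem[Ada]{Ada} J.~Adams, \emph{Unitary highest weight modules}, Adv. Math. \textbf{63} (1987), 113--137.

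\bibitem[BV]{BV} D.~Barbasch and D.~Vogan, \emph{Weyl group representations and nilpotent orbits}, in: Representation Theory of Reductive Groups (Park City, 1982), Progr. Math. 40, Birkh\"auser, 1983, 21--33.

\bibitem[DW]{DW} C.-P.~Dong and K.~D.~Wong, \emph{On the Dirac series of $U(p,q)$}, Math. Z. \textbf{298} (2021), 839--859. Numbering as in arXiv:2003.07165.

\bibitem[EHW]{EHW} T.~Enright, R.~Howe and N.~Wallach, \emph{A classification of unitary highest weight modules}, in: Representation Theory of Reductive Groups (Park City, 1982), Progr. Math. 40, Birkh\"auser, 1983, 97--143.

\bibitem[HMSW]{HMSW} H.~Hecht, D.~Mili\v ci\'c, W.~Schmid and J.~A.~Wolf, \emph{Localization and standard modules for real semisimple Lie groups I: The duality theorem}, Invent. Math. \textbf{90} (1987), 297--332.

\bibitem[Hor]{Hor} S.~Horinaga, \emph{On $A$-packets containing unitary lowest-weight representations of $\U(p,q)$}, Pacific J. Math. \textbf{338} (2025), no.~2, doi:10.2140/pjm.2025.338.295. Our references are to the preprint \emph{On $A$-parameters containing unitary lowest weight representations of $\U(p,q)$}, arXiv:2502.07300.

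\bibitem[KV]{KV} A.~W.~Knapp and D.~A.~Vogan, \emph{Cohomological Induction and Unitary Representations}, Princeton Math. Ser. 45, Princeton University Press, 1995.

\bibitem[MR1]{MR} C.~M\oe glin and D.~Renard, \emph{Sur les paquets d'Arthur des groupes unitaires et quelques cons\'equences pour les groupes classiques non quasi-d\'eploy\'es}, Pacific J. Math. \textbf{299} (2019), 53--88.

\bibitem[MR2]{MRSp} C.~M\oe glin and D.~Renard, \emph{Sur les paquets d'Arthur de $\mathbf{Sp}(2n,\mathbb R)$ contenant des modules unitaires de plus haut poids, scalaires}, arXiv:1802.04611.

\bibitem[Osh]{Osh} Y.~Oshima, \emph{On the restriction of Zuckerman's derived functor modules $A_\fq(\lambda)$ to reductive subgroups}, Amer. J. Math. \textbf{137} (2015), 1099--1138. Numbering as in arXiv:1107.2833.

\bibitem[Tra]{Tra} P.~E.~Trapa, \emph{Annihilators and associated varieties of $A_\fq(\lambda)$ modules for $U(p,q)$}, Compositio Math. \textbf{129} (2001), 1--45.

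\end{thebibliography}

\end{document}
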